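\documentclass[a4paper,10pt]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\la}{\lambda}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}

\numberwithin{equation}{section}

\begin{document}
\title{Invariants of cubic surfaces over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We determine the ring of invariants of cubic surfaces over $\ZZ$ and over every field, with explicit
generators. The moduli scheme is a hypersurface in $\PP(1,2,3,4,5,6)_{\ZZ}$, and in characteristic $2$
the invariants form a polynomial ring with generators of degrees $4, 16, 20, 32, 48$.
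\end{abstract}

\section{Invariants of cubic surfaces}
\subsection{}
For a commutative ring $\Lambda$, let $R(\Lambda)$ be the ring of invariants of the group scheme $\SL_4$ in
the polynomial ring over $\Lambda$ in the $20$ coefficients of a quaternary cubic form $f$. No multinomial
factors are attached to the coefficients. The degree $n$ of a nonzero homogeneous invariant $I$ is
divisible by $4$, and
\[
 I(f \circ g) = (\det g)^{3n/4} I(f) \qquad (g \in \GL_4).
\]
We call $I$ even if $8 \mid n$, and odd otherwise. The even invariants span a subring $R(\Lambda)_{even}$.
By the theorem of Clebsch and Salmon (\cite{C}, \cite{Sal}; see \cite{Be} for a modern proof),
\[
 R(\QQ)_{even} = \QQ[I_8, I_{16}, I_{24}, I_{32}, I_{40}], \qquad
 R(\QQ) = R(\QQ)_{even} \oplus I_{100} R(\QQ)_{even},
\]
and the first ring is a polynomial ring. Subscripts of invariants always indicate degrees. We scale $I_{100}$
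so that its coefficients are coprime integers. The other generators are normalized by their values
\begin{equation} \label{salmon}
 (I_8, I_{16}, I_{24}, I_{32}, I_{40}) =
 (\sigma_4^2 - 4\sigma_3\sigma_5,\ \sigma_1\sigma_5^3,\ \sigma_4\sigma_5^4,\ \sigma_2\sigma_5^6,\ \sigma_5^8)
\end{equation}
at the Sylvester form $\sum_{i=0}^4 \la_i x_i^3$, where $x_4 = -(x_0 + \cdots + x_3)$ and $\sigma_1, \ldots, \sigma_5$
are the elementary symmetric functions of the $\la_i$ (see \cite{EJ2}).

If $e_1, \ldots, e_5$ denote the elementary symmetric functions of $\mu_i = 1/\la_i$, then the $j$-th entry of
(\ref{salmon}) is $\sigma_5^{2j}$ times the $j$-th entry of
\begin{equation} \label{dual}
 (e_1^2 - 4e_2,\ e_4,\ e_1e_5,\ e_3e_5,\ e_5^2).
\end{equation}
Suppose that $f = \ell_0^3 + \cdots + \ell_4^3$ with linear forms $\ell_i$, and let $m_i$ be their signed $4 \times 4$
minors, so that $\sum m_i \ell_i = 0$. The substitution $x_i = m_i\ell_i$ has determinant $\pm m_0 \cdots m_4$.
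Hence the invariants of this $f$ are exactly (\ref{dual}), with $\mu_i = m_i^3$.

\subsection{Earlier results}
The following works are the closest to ours.
\\
(I) \ Igusa \cite{I} constructed the moduli scheme of curves of genus two over $\ZZ$. Besides the four
invariants of characteristic $0$, he needs a fifth one at the prime $2$, which is a quadratic expression in the
others divided by $4$. His invariants detect potentially good reduction at every prime. We solve the same
problem for cubic surfaces.
\\
(II) \ Dolgachev and Duncan \cite{DD} proved that the moduli space of cubic surfaces is rational in every
characteristic. The Sylvester form is not a normal form in characteristics $2$ and $3$, and they found substitutes
for it. The normal forms in Section 2 are variants of theirs. We also use the following facts from
\cite[Theorem 1.1 and \S 1.2]{DD}, which hold in every characteristic. A general cubic surface has no nontrivial
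automorphism. Smooth cubic surfaces with an Eckardt point exist, and a general one has only one such point.
\\
(III) \ The theory of good filtrations compares rings of invariants in characteristic $p$ with those in
characteristic $0$ when $p$ is large. For quaternary cubics, the criterion in \cite[Appendix A]{BLSR} applies
when $p > 20$. We shall see that all primes $p \ge 5$ can be handled quickly by (\ref{salmon}). The difficulty is
at $2$ and $3$, where the $I_n$ have denominators and satisfy congruences. To our knowledge, none of the
rings $R(\FF_2)$, $R(\FF_3)$, $R(\ZZ)$ has been determined before.

\subsection{The discriminant}
The discriminant is proportional to
\begin{equation} \label{disc}
 \mathcal{D} = (I_8^2 - 64 I_{16})^2 - 2^{11}(8 I_{32} + I_8 I_{24})
\end{equation}
(see \cite{DvG}, \cite{EJ1}). For a sum of five cubes, (\ref{dual}) gives
\begin{equation} \label{product}
 \mathcal{D} = \prod (\sqrt{\mu_0} \pm \sqrt{\mu_1} \pm \sqrt{\mu_2} \pm \sqrt{\mu_3} \pm \sqrt{\mu_4}).
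\end{equation}
Comparing values at the Fermat cubic, we find that the resultant of the four partial derivatives of $f$ is
$3^{32}\mathcal{D}$. By \cite{De}, this resultant is divisible by $3^5$, and the quotient
\[
 \Delta = 3^{27} \mathcal{D} \in R(\ZZ)
\]
vanishes exactly at the singular cubic forms, over every field.

\subsection{Integral invariants} \label{def-J}
Put
\[
 A = 3^8 I_8, \quad B = 3^{16} I_{16}, \quad C = 3^{24} I_{24}, \quad D = 3^{32} I_{32}, \quad
 E = 3^{40} I_{40}, \quad F = A^2 - 64B.
\]
Thus $A(f) = I_8(3f)$ and so on, and $243 \Delta = F^2 - 2^{11}(8D + AC)$. We define
\begin{align*}
 J_8 &= 8A/3, \\
 J_{16} &= (J_8^2 - F)/3, \\
 J_{24} &= (2^{10} C + 2J_8^3 - 12 J_8 F)/27, \\
 J_{32} &= (\Delta + F^2)/4, \\
 J_{40} &= (2^{18} E - 2^{13} J_8^2 C - 32 J_8^3 F + 20 J_8^5)/81, \\
 J_{48} &= (J_{24}^2 - J_8 J_{40})/4.
\end{align*}
The first five are obtained from $I_8, \ldots, I_{40}$ by a triangular change of generators which is invertible
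over $\ZZ[1/6]$. We will show that the six invariants have integer coefficients and generate
$R(\Lambda)_{even}$ for every $\Lambda$ (Theorem \ref{thm-even}). The whole ring $R(k)$ over a field $k$ is
described in Theorem \ref{thm-field}.

\subsection{Remark}
The values of $(J_8, \ldots, J_{48})$ are $(-4, 6, -8, 1, -316, -300)$ for Cayley's cubic $xyz + xyw + xzw + yzw$,
and $(-3, 3, -2, 0, -60, -44)$ for $w^3 + xyz$. The integrality of $J_{32}$ says that $-\Delta$ is a square
modulo $4$. This is an explicit case of a theorem of Saito \cite{Sai} on hypersurfaces of even dimension.

\section{Normal forms modulo $p$}
\subsection{} \label{test}
Let $\cO$ be the localization of a polynomial ring over $\ZZ$ at the prime ideal $(p)$. We say that a cubic form
$\varphi$ over $\cO$ is {\it generic at $p$} if no nonzero homogeneous element of $R(\FF_p)$ vanishes at
$\varphi \bmod p$. For such a form and a homogeneous $I \in R(\QQ)$, we have
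\[
 I \in R(\ZZ_{(p)}) \ \Longleftrightarrow \ I(\varphi) \in \cO.
\]
Indeed, if $I \ne 0$ is scaled to have coprime integer coefficients, then $I(\varphi)$ is a unit of $\cO$. In the
same way, a congruence modulo $p$ between integral invariants of the same degree can be checked at $\varphi$.

\subsection{Proposition} \label{prop-generic}
(1) \ Let $c_0, \ldots, c_4$ be indeterminates and $x_4 = -(x_0 + \cdots + x_3)$. The form
\[
 \varphi_c = \frac{1}{3} \sum_{i=0}^4 (1 + 3c_i) x_i^3 = \sum_{i<j<k} x_i x_j x_k + \sum_{i=0}^4 c_i x_i^3
\]
is generic at every odd prime.
\\
(2) \ Let $\kappa, h, r_1, r_2, r_3$ be indeterminates. The form
\[
 \psi = w^3 + \kappa w z^2 - xy(x + y + hz) + z^2 (r_1 x + r_2 y + r_3 z)
\]
is generic at $2$.
\\ \\
{\bf Proof.}
We work over $\overline{\FF}_p$. It is enough to show that the members of the family, their scalar multiples and
their $\GL_4$-translates are dense in the space of cubic forms.
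\\
(1) \ Let $L$ be the image of the differential of $(g, s, c) \mapsto s\,\varphi_c \circ g$ at $(1,1,0)$. It
contains $\varphi_0$ and the cubes $x_i^3$. Among the directional derivatives of $\varphi_0$ are the quadrics
$x_i^2 - x_j^2$, so $L$ contains $x_j(x_i^2 - x_j^2)$, and hence $x_i^2 x_j$. Multiplying $\sum x_k = 0$ by $x_ix_j$,
we get
\[
 \sum_{k \ne i,j} x_i x_j x_k \in L \qquad (i \ne j).
\]
Label each of the ten squarefree cubic monomials by the pair of indices that it omits. The coefficient matrix $\Pi$
of these ten sums is then the adjacency matrix of the Petersen graph. All entries of $\Pi^2 + \Pi - 2\,\mathrm{Id}$
are equal to $1$, so each of its columns represents $\varphi_0$. Hence $2x_ix_jx_k \in L$, and the differential is
surjective.
\\
(2) \ In characteristic $2$, the trilinear form $\partial_a \partial_b \partial_c f$ in three vectors $a,b,c$ is
alternating. Hence there is a unique vector $v(f)$ such that
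\begin{equation} \label{vector}
 \partial_a \partial_b \partial_c f = \det (v(f), a, b, c).
\end{equation}
Its coordinates are the coefficients of the four squarefree monomials of $f$ (compare \cite[\S 4]{DD}). After a
change of coordinates, $v(f)$ lies on the $w$-axis, and
\[
 f = a_0 w^3 + w^2 \ell + w m^2 + g,
\]
where $\ell, m$ are linear forms and $g$ is a cubic form in $x,y,z$. We may take $f$ general in this linear space.
Scaling $w$, we get $a_0 = 1$, and the substitution $w \mapsto w + \ell$ removes $w^2\ell$. Next we choose $x,y,z$
so that the new $m$ is a multiple of $z$ and $g(x,y,0) = xy(x+y)$. Adding multiples of $z$ to $x$ and $y$ removes
the monomials $x^2z$ and $y^2z$. The result is a member of the family $\psi$.
\hfill $\Box$

\section{Odd primes}
\subsection{}
In this section $\cO = \ZZ[c_0, \ldots, c_4]_{(p)}$. The values of $A, \ldots, E$ at $\varphi_c$ are given by
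(\ref{salmon}) with $\la_i = 1 + 3c_i$. At the prime $3$, it is convenient to use the invariants
\begin{gather*}
 G_8 = -\frac{A}{15}, \qquad G_{16} = \frac{B - 5G_8^2}{3}, \qquad G_{24} = \frac{C - 3G_8B + 10G_8^3}{27}, \\
 G_{40} = \frac{E - 2G_8^2 C + 4G_8^3 B - 11 G_8^5}{81}.
\end{gather*}
Substitution in the definitions gives $F = -95G_8^2 - 192G_{16}$ and
\begin{equation} \label{J-G}
\begin{aligned}
 J_8 &= -40 G_8, \qquad J_{16} = 64 G_{16} + 565 G_8^2, \\
 J_{24} &= 2^{10}(G_{24} - 3G_8G_{16}) - 6240 G_8^3, \\
 J_{40} &= 2^{18}(G_{40} - 16G_8^2G_{24} - 24G_8^3G_{16}) - 1739 \cdot 2^{14} G_8^5.
\end{aligned}
\end{equation}

\subsection{Proposition} \label{prop-odd}
For every odd prime $p$, the invariants $J_8, \ldots, J_{40}$ belong to $R(\ZZ_{(p)})$, and their reductions
modulo $p$ are algebraically independent.
\\ \\
{\bf Proof.}
Let $p \ge 5$. By \ref{test} and Proposition \ref{prop-generic}, we have $A, \ldots, E \in R(\ZZ_{(p)})$. The
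$\la_i$ are algebraically independent modulo $p$. By (\ref{salmon}), the reductions of
$\sigma_5, \sigma_1, \sigma_4, \sigma_2, \sigma_3$ are successively algebraic over the field generated by the
reduced values of $A, \ldots, E$. So these five values are independent, and the assertion follows.

Let $p = 3$. By (\ref{J-G}) and the definition of $J_{32}$, it suffices to prove the assertion for
$G_8, G_{16}, G_{24}, \Delta, G_{40}$. The element $u = \frac{1}{5}\sum \la_i^{-1}$ of $\cO$ is congruent to $1$
modulo $3$, and we can write
\[
 \la_i^{-1} = u(1 + 3\gamma_i), \qquad \gamma_i \equiv \frac{1}{5}(c_0 + \cdots + c_4) - c_i \pmod 3.
\]
Denote the elementary symmetric functions of the $\gamma_i$ by $0, 5x, y, z, v$. The residues of $x,y,z,v$ are
algebraically independent. Put $\eta = y + 3z + 9v$ and $\zeta = 2y + 3z$. The elementary symmetric functions of
the $1 + 3\gamma_i$ are
\begin{gather*}
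 e_1 = 5, \qquad e_2 = 10 + 45x, \qquad e_3 = 10 + 135x + 27y, \\
 e_4 = 5 + 135x + 27\zeta, \qquad e_5 = 1 + 45x + 27\eta.
\end{gather*}
The values of $A, \ldots, E$ at $\varphi_c$ are given by (\ref{dual}) for these $e_i$, up to the factor
$(\sigma_5 u)^{2j}$ in degree $8j$. This factor is congruent to $1$ modulo $3$, and we drop it. Then
\[
 G_8 = 1 + 12x, \qquad B = e_4, \qquad C = 5e_5, \qquad E = e_5^2,
\]
and we obtain
\begin{align*}
 G_{16} &= 5x - 240x^2 + 9\zeta, \\
 G_{24} &= -20x^2 + 640x^3 + 5\eta - 3G_8\zeta, \\
 G_{40} &= 25x^2 + 160x^3 - 2560x^4 - 33792x^5 + 9\eta^2 - (50x + 480x^2)\eta \\
 & \quad + 48(x + 12x^2 + 48x^3)\zeta - 4z - 24v.
\end{align*}
Hence the $G_n$ belong to $R(\ZZ_{(3)})$, and modulo $3$ their values are
\[
 G_8 \equiv 1, \quad G_{16} \equiv -x, \quad G_{24} \equiv x^2 + x^3 - y, \quad
 G_{40} \equiv x^2 + x^3 - x^4 + xy - z.
\]
In the expression $243\Delta = F^2 - 2^{11}e_5(8e_3 + 5A)$, the variable $v$ occurs only in $e_5$. So the value of
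$\Delta$ is linear in $v$, with coefficient $-2^{11}(8e_3 + 5A) \equiv -1 \pmod 3$. Therefore the reduced values of
$G_{16}, G_{24}, G_{40}, \Delta$ are algebraically independent. Since $G_8 \equiv 1$, the five invariants satisfy
no weighted homogeneous relation modulo $3$. Being homogeneous, they satisfy no relation at all.
\hfill $\Box$

\section{The prime $2$}
\subsection{}
We compute the invariants of $\psi$ through a pencil of plane cubics. Let $S$ and $T$ be Aronhold's invariants of
ternary cubics, with the values $m - m^4$ and $1 - 20m^3 - 8m^6$ at $x^3 + y^3 + z^3 + 6mxyz$. They have weights
$4$ and $6$, so their degrees in the coefficient of $z^3$ are at most $1$ and $2$. For a ternary cubic $g$ over $\CC$
and $\kappa \in \CC$, we write
\begin{gather*}
 S(u) = S(g + uz^3) = s_0 + s_1u, \qquad T(u) = T(g + uz^3) = t_0 + t_1u + t_2u^2, \\
 k = \omega^2 = -\frac{4\kappa^3}{27}, \qquad \tau = -\frac{s_0}{s_1}, \\
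 N(u) = (u^2 - k)T(u), \qquad \delta(u) = T(u)^2 + 64S(u)^3.
\end{gather*}

\subsection{Lemma} \label{lem-pencil}
If $s_1 \ne 0$, the invariants of $f = w^3 + \kappa wz^2 + g(x,y,z)$ are
\begin{gather*}
 I_8 = t_0 - kt_2, \qquad I_8^2 - 64I_{16} = T(\omega)T(-\omega) + 64s_0S(\omega)S(-\omega), \\
 I_{24} = \frac{ks_1^3}{8}N'(\tau), \qquad I_{40} = \frac{k^2s_1^6}{16}N(\tau), \qquad
 \mathcal{D} = \delta(\omega)\delta(-\omega).
\end{gather*}
{\bf Proof.}
By continuity we may assume that $g$ and $\kappa$ are general. Since $S(\tau) = 0$, we can write
\[
 g + \tau z^3 = \ell_0^3 + \ell_1^3 + \ell_2^3, \qquad w^3 + \kappa wz^2 - \tau z^3 = \ell_3^3 + \ell_4^3,
\]
so that $f = \sum \ell_i^3$. Let $\epsilon$ be the determinant of $\ell_0, \ell_1, \ell_2$ with respect to $x,y,z$,
and let $\epsilon'$ be that of $\ell_3, \ell_4$ with respect to $w,z$. Write
\[
 z = n_0\ell_0 + n_1\ell_1 + n_2\ell_2 = -(n_3\ell_3 + n_4\ell_4), \qquad \nu_i = n_i^3.
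\]
The signed minors of the $\ell_i$ are $\epsilon\epsilon' n_i$, up to a common sign. Let $p_1, p_2, p_3$ be the
elementary symmetric functions of $\nu_0, \nu_1, \nu_2$, and $q_1, q_2$ those of $\nu_3, \nu_4$. With $v = u - \tau$,
we have
\begin{align*}
 u^2 - k &= \epsilon'^{\,6}\,(1 + 2q_1v + (q_1^2 - 4q_2)v^2), \\
 T(u) &= \epsilon^6(1 + 2p_1v + (p_1^2 - 4p_2)v^2), \\
 S(u) &= \epsilon^4 n_0n_1n_2\, v.
\end{align*}
Both sides of the first line are the discriminant of the binary cubic $w^3 + \kappa wz^2 - uz^3$, normalized to be
$1$ at $w^3 + z^3$. For the other lines, permute $\ell_0, \ell_1, \ell_2$ and multiply them by cube roots of unity.
This shows that the coefficient of $v^i$ in $T/\epsilon^6$ is a symmetric form of degree $i \le 2$ in
$\nu_0, \nu_1, \nu_2$. It is therefore determined by the case $n_2 = 0$, where $T$ is again a binary discriminant.
Likewise $S/\epsilon^4$ is a constant multiple of $n_0n_1n_2v$, and the constant is read off from the Hesse form.

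Put $T_0 = T(\tau) = \epsilon^6$ and $d_0 = \tau^2 - k = \epsilon'^{\,6}$. Comparing coefficients, we get
\begin{gather*}
 p_1 = \frac{T'(\tau)}{2T_0}, \qquad p_1^2 - 4p_2 = \frac{t_2}{T_0}, \qquad
 p_2 = \frac{t_1^2 - 4t_0t_2}{16T_0^2}, \qquad p_3 = \frac{s_1^3}{T_0^2}, \\
 q_1 = \frac{\tau}{d_0}, \qquad q_1^2 - 4q_2 = \frac{1}{d_0}, \qquad q_2 = \frac{k}{4d_0^2}.
\end{gather*}
Since $(\epsilon\epsilon')^6 = T_0d_0 = N(\tau)$, formula (\ref{dual}) gives
\begin{align*}
 I_8 &= N(\tau)(p_1^2 - 4p_2 + q_1^2 - 4q_2 - 2p_1q_1) = t_0 - kt_2, \\
 I_{16} &= N(\tau)^2(p_3q_1 + p_2q_2) = -s_0(s_0^2 - ks_1^2) + k(t_1^2 - 4t_0t_2)/64, \\
 I_{24} &= N(\tau)^3(p_1 + q_1)p_3q_2, \qquad I_{40} = N(\tau)^5(p_3q_2)^2.
\end{align*}
The first four assertions follow. Finally, we have the factorizations
\begin{align*}
 \delta(u) &= \epsilon^{12}\prod (1 + (\sqrt{\nu_0} \pm \sqrt{\nu_1} \pm \sqrt{\nu_2})^2 v), \\
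 u^2 - k &= \epsilon'^{\,6} \prod (1 + (\sqrt{\nu_3} \pm \sqrt{\nu_4})^2 v).
\end{align*}
The resultant of these two polynomials is $\delta(\omega)\delta(-\omega)$. It is also equal to
$N(\tau)^4 \prod (\sqrt{\nu_0} \pm \cdots \pm \sqrt{\nu_4})$, which is $\mathcal{D}$ by (\ref{product}).
\hfill $\Box$

\subsection{The Weierstrass form} \label{weier}
Now let $g$ be the ternary part of $\psi$, and put $z = 1$. The substitution $X = -xy$, $Y = (X + r_1)x$ transforms
the curve $g + u = 0$ into
\[
 Y^2 + hXY + (r_3 + u)Y = X(X + r_1)(X + r_2),
\]
and it preserves the residue differential up to sign. The values $-6^4S$ and $2^3 3^6T$ at a smooth plane cubic
are the usual invariants $c_4$ and $c_6$ of the curve with its residue differential (see \cite{F}). We can therefore
compute them from the Weierstrass equation. Translating $X$ by $-(r_1 + r_2)/3$, we bring it to the shape
\[
 Y^2 + 3bXY + (9t + u)Y = X^3 + 27\alpha X + 27\beta.
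\]
Put $n = -\kappa^3/3^7$. The elements $b,t,\alpha,\beta,n$ lie in $\cO = \ZZ[\kappa,h,r_1,r_2,r_3]_{(2)}$, and
they are algebraically independent modulo $2$.

The formulas of Lemma \ref{lem-pencil} do not change if we replace $S(u), T(u), k$ by $S(9u), T(9u), k/81$. We make
this replacement and set
\begin{align*}
 P &= b^4 - 8bt - 16\alpha, & Q &= b^6 - 12b^3t - 24b^2\alpha + 24t^2 + 32\beta, \\
 L &= b^3 - 4t, & M &= (3bL - P)/2 = b^4 - 2bt + 8\alpha.
\end{align*}
The standard formulas for $c_4$ and $c_6$ then give
\begin{equation} \label{ST}
 S(u) = -\frac{P - 8bu}{16}, \qquad T(u) = -\frac{Q - 12Lu + 24u^2}{8}, \qquad k = 4n.
\end{equation}

\subsection{Proposition} \label{prop-two}
The invariants $J_8, \ldots, J_{48}$ belong to $R(\ZZ_{(2)})$, and their reductions modulo $2$ generate a ring of
transcendence degree $5$.
\\ \\
{\bf Proof.}
Consider the invariants
\begin{gather*}
 H_8 = -8A, \qquad H_{16} = F, \qquad H_{24} = 2^{10}C, \qquad H_{32} = (243\Delta - F^2)/4, \\
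 H_{40} = 2^{18}E, \qquad H_{48} = (H_{24}^2 - H_8H_{40})/4.
\end{gather*}
We have $3J_8 = -H_8$, $3J_{16} = J_8^2 - H_{16}$, $243J_{32} = H_{32} + 61H_{16}^2$ and
\[
 27J_{24} = H_{24} + 2\Phi, \qquad 81J_{40} = H_{40} + 4\Psi
\]
with $\Phi, \Psi \in \ZZ_{(2)}[H_8, H_{16}, H_{24}]$. Consequently
\[
 729J_{48} = H_{48} + H_8H_{40} + \Phi H_{24} + \Phi^2 + 3H_8\Psi.
\]
So the $J_n$ and the $H_n$ generate the same $\ZZ_{(2)}$-algebra, and it is enough to treat the $H_n$. We evaluate
them at $\psi/3$, which is generic at $2$. The values of $A, \ldots, E$ there are those of $I_8, \ldots, I_{40}$ at
$\psi$.

From (\ref{ST}) we get $\tau = P/(8b)$ and
\[
 T(\tau) = \frac{P^2 + 8MP - 8b^2Q}{64b^2}, \quad T'(\tau) = \frac{4M - P}{4b}, \quad
 \tau^2 - k = \frac{P^2 - 256b^2n}{64b^2}.
\]
Hence Lemma \ref{lem-pencil} yields
\begin{alignat*}{2}
 H_8 &= Q - 96n &&\equiv b^6 + 4b^3t \pmod 8, \\
 H_{24} &= n\,(3MP^2 - 2b^2PQ - 64b^2n(4M - P)) &&\equiv nb^9(b^3 + 2t) \pmod 4, \\
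 H_{40} &= n^2b^2(P^2 + 8MP - 8b^2Q)(P^2 - 256b^2n) &&\equiv n^2b^{18} \pmod 8.
\end{alignat*}
It follows that $H_{24}^2 - H_8H_{40} \equiv 4n^2b^{18}t^2 \pmod 8$. So the value of $H_{48}$ lies in $\cO$, and
it is congruent to $n^2b^{18}t^2$ modulo $2$.

The polynomial $\delta(0) = (Q^2 - P^3)/64$ is $-3^{-9}$ times the discriminant of the Weierstrass equation at
$u = 0$. Thus it belongs to $\ZZ_{(2)}[b,t,\alpha,\beta]$. With
\[
 \xi = b^2\alpha + t^2, \qquad \rho = b^3\beta + b^2t\alpha + t^3,
\]
the formula for that discriminant gives $\delta(0) \equiv \xi^2 + b^3\rho$ and
$\partial_t\delta(0) \equiv b^3\xi$ modulo $2$. We obtain $\delta(u)$ from $\delta(0)$ by $t \mapsto t + u$. Since
$\omega^2 = 4n$, we have $\delta(\pm\omega) = \delta_+ \pm \omega\delta_-$, where $\delta_{\pm} \in \cO$ and
\[
 \delta_+ \equiv \xi^2 + b^3\rho, \qquad \delta_- \equiv b^3\xi \pmod 2.
\]
By Lemma \ref{lem-pencil},
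\[
 \delta_+ - H_{16} = 2kt_1^2 + 256ks_0s_1^2 = 2V, \qquad V = 9nL^2 - 8nb^2P \equiv nb^6 \pmod 2,
\]
and
\[
 H_{32} = (\delta_+^2 - 4n\delta_-^2 - H_{16}^2)/4 = V(H_{16} + V) - n\delta_-^2.
\]
So all six values lie in $\cO$, and $H_8, \ldots, H_{48} \in R(\ZZ_{(2)})$ by \ref{test}. The reduced values are
\begin{equation} \label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
 H_8 & H_{16} & H_{24} & H_{32} & H_{40} & H_{48} \\
 \hline
 b^6 & \xi^2 + b^3\rho & nb^{12} & nb^9(\rho + nb^3) & n^2b^{18} & n^2b^{18}t^2
\end{array}
\end{equation}
The elements $b, n, t, \rho, \xi, \alpha, \beta$ are successively algebraic over the field that these values
generate. This field therefore has transcendence degree $5$.
\hfill $\Box$

\section{Graded ring of invariants}
\subsection{Marked cubic surfaces} \label{marked}
A marking of a smooth cubic surface is an ordered set of six disjoint lines on it. Contract these lines and send the
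first four image points to the standard frame of $\PP^2$. This identifies the fine moduli scheme $\cN$ of marked
cubic surfaces over $\ZZ$ with the scheme of pairs of points that complete the frame to six points in general
position (see \cite[\S 9.4]{Do}, \cite[\S 2]{EJ1}). It is the complement of a hypersurface in $\mathbb{A}^4_{\ZZ}$,
and its fibres are geometrically integral.

The markings of a family of smooth cubic surfaces form an \'etale torsor under the Weyl group $W = W(E_6)$. Hence
$W$-invariant functions on $\cN$ correspond to $\mathrm{PGL}_4$-invariant functions on
$\{\Delta \ne 0\} \subset \PP^{19}_{\ZZ}$, that is,
\begin{equation} \label{quotient}
 \Gamma(\cN, \cO_{\cN})^W = R(\ZZ)[\Delta^{-1}]_0,
\end{equation}
where the subscript denotes the part of degree $0$. The spectrum $\cM^{\circ} = \cN/W$ of this ring is the coarse
moduli scheme of smooth cubic surfaces. It is the open subscheme $\{\Delta \ne 0\}$ of
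$\cM = \mathrm{Proj}\, R(\ZZ)$.

\subsection{Lemma} \label{lem-finite}
For every prime $p$, the ring $R(\FF_p)_{even}$ is integral over its subring $R(\ZZ)_{even} \otimes \FF_p$, and the
two rings have the same field of fractions.
\\ \\
{\bf Proof.}
The group $\SL_4$ is geometrically reductive over $\ZZ$ (\cite{Se}). In the form given in \cite{FvdK}, this says
that if $\Lambda_1 \to \Lambda_2$ is an equivariant surjection of commutative rings, then every invariant of
$\Lambda_2$ has a power which lifts to an invariant of $\Lambda_1$. The first assertion follows.

Let $I \in R(\FF_p)$ have degree $8j$. The invariant $J_8$ is nonzero modulo $p$, by Proposition \ref{prop-odd} and
(\ref{table}). The ratio $I/J_8^j$ defines a $W$-invariant rational function on $\cN_{\FF_p}$. Taking the norm of a
denominator, we can write it as $\phi_1/\phi_2$ with $W$-invariant regular functions $\phi_i$ on $\cN_{\FF_p}$. A
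general cubic surface has no nontrivial automorphism, so $W$ acts faithfully on $\cN_{\FF_p}$. By the linear
independence of field automorphisms, there is a regular function $\theta$ on $\cN_{\FF_p}$ with
$\Tr\,\theta = \sum_{w \in W} w\theta \ne 0$. Then
\[
 I/J_8^j = \Tr(\theta\phi_1)/\Tr(\theta\phi_2).
\]
Since $\cN$ is affine, each $\theta\phi_i$ lifts to a function on $\cN$, and the trace of the lift belongs to the
ring (\ref{quotient}). This proves the second assertion.
\hfill $\Box$

\subsection{Theorem} \label{thm-even}
The invariants $J_8, \ldots, J_{48}$ of \ref{def-J} have integer coefficients. For every commutative ring $\Lambda$,
we have
\[
 R(\Lambda)_{even} = \Lambda[J_8, J_{16}, J_{24}, J_{32}, J_{40}, J_{48}]\,/\,(4J_{48} - J_{24}^2 + J_8J_{40}).
\]
Moreover, $R(\ZZ) = R(\ZZ)_{even} \oplus I_{100}R(\ZZ)_{even}$.
\\ \\
{\bf Proof.}
The integrality follows from Propositions \ref{prop-odd} and \ref{prop-two}. Let $\mathcal{A}$ be the abstract
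graded ring over $\ZZ$ with six generators and the displayed relation. We have a homomorphism
$\mathcal{A} \to R(\ZZ)_{even}$, which is an isomorphism over $\QQ$. The graded pieces on both sides are free
$\ZZ$-modules of finite rank. So it is an isomorphism provided that it is injective modulo every prime $p$.

If $p$ is odd, then $\mathcal{A}/p\mathcal{A}$ is the polynomial ring in the first five generators, and injectivity
is Proposition \ref{prop-odd}. If $p = 2$, then
\[
 \mathcal{A}/2\mathcal{A} = \bigl(\FF_2[J_8, J_{24}, J_{40}]/(J_{24}^2 - J_8J_{40})\bigr)[J_{16}, J_{32}, J_{48}]
\]
is a domain of dimension $5$. Its image in $R(\FF_2)$ has dimension $5$ by Proposition \ref{prop-two}, so the kernel
is zero. Hence $\mathcal{A} = R(\ZZ)_{even}$.

The ring $\mathcal{A}/p\mathcal{A}$ is normal in both cases. By Lemma \ref{lem-finite}, it is equal to
$R(\FF_p)_{even}$. To pass to an arbitrary $\Lambda$, let $V_d$ be the module of integral polynomials of degree $d$
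in the coefficients of $f$, where $8 \mid d$. The difference of the coaction and the trivial coaction induces an
injection
\[
 V_d/R(\ZZ)_d \longrightarrow V_d \otimes \ZZ[\SL_4]
\]
of torsion-free modules. We have just shown that it stays injective modulo every prime. Its cokernel is therefore
torsion-free, hence flat, and the map stays injective after tensoring with $\Lambda$. This means that
$R(\Lambda)_d = R(\ZZ)_d \otimes \Lambda$.

The last assertion follows from the corresponding one over $\QQ$ by Gauss's lemma.
\hfill $\Box$

\subsection{Lemma} \label{lem-eckardt}
Over a field of characteristic $\ne 2$, every odd invariant is divisible by $I_{100}$.
\\ \\
{\bf Proof.}
We may extend the field to its algebraic closure $k$. Let $\cZ$ be the scheme over $\ZZ$ of triples consisting of a
cubic surface, a plane and a point of the plane, such that the restriction of the cubic to the plane vanishes to
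order at least $3$ at the point. On a smooth surface, these are the Eckardt points with their tangent planes. The
scheme $\cZ$ is a $\PP^{13}$-bundle over a flag variety, so it is smooth and projective of relative dimension $18$.
Let $\pi : \cZ \to \PP^{19}$ be the projection.

Consider the point of $\cZ_k$ given in affine coordinates by the surface $x_3 + g(x_1,x_2) = 0$ with
$g = x_1x_2(x_1 + x_2)$, the plane $x_3 = 0$ and the origin. A tangent vector to the fibre of $\pi$ moves the plane to
$x_3 = \varepsilon\ell(x_1,x_2)$, with $\deg \ell \le 1$, and moves the first two coordinates of the point to
$(\varepsilon a_1, \varepsilon a_2)$. The condition on the order of vanishing gives $\ell = 0$ and
$a_1\partial_1g + a_2\partial_2g = 0$, so $a_1 = a_2 = 0$. Thus $\pi_k$ is generically unramified. It is generically
injective by (II) of 1.2. Hence it is birational onto an irreducible hypersurface $\mathcal{E}_k$, of degree
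$(\pi^*\cO(1))^{18}$. This number does not depend on $k$.

After completing a square, a general member of $\mathcal{E}_k$ has the form $x_0^2x_3 + g'(x_1,x_2,x_3)$. It is
fixed by $x_0 \mapsto -x_0$, which has determinant $-1$. So every odd invariant vanishes on $\mathcal{E}_k$. Over
$\CC$, the polynomial $I_{100}$ is irreducible, because its factors are invariants and one of them is odd. Hence
$\deg \mathcal{E}_{\CC} = 100$, and so $\deg \mathcal{E}_k = 100$. As $I_{100}$ is nonzero over $k$, it is the reduced
equation of $\mathcal{E}_k$.
\hfill $\Box$

\subsection{Theorem} \label{thm-field}
Let $k$ be a field.
\\
(1) \ If $\mathrm{char}\, k \ne 2$, then $R(k)_{even}$ is the polynomial ring $k[J_8, J_{16}, J_{24}, J_{32}, J_{40}]$,
and
\[
 R(k) = R(k)_{even} \oplus I_{100}R(k)_{even}, \qquad \cM_k = \mathrm{Proj}\, R(k) \cong \PP(1,2,3,4,5).
\]
(2) \ If $\mathrm{char}\, k = 2$, then $R(k)$ is the polynomial ring
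\[
 R(k) = k[K_4, K_{16}, K_{20}, K_{32}, K_{48}], \qquad \cM_k = \mathrm{Proj}\, R(k) \cong \PP(1,4,5,8,12).
\]
Here $K_4(f) = f(v(f))$ with $v(f)$ as in (\ref{vector}), and the generators satisfy
\[
 K_4^2 = J_8, \quad K_{16}^2 = \Delta, \quad K_{20}^2 = J_{40}, \quad K_{32} = J_{32}, \quad K_{48} = J_{48}.
\]
{\bf Proof.}
Theorem \ref{thm-even} gives $\cM_k = \mathrm{Proj}\, R(k)$ in both cases. Together with Lemma \ref{lem-eckardt}, it
also gives (1).

Let $\mathrm{char}\, k = 2$. By (\ref{vector}), the vector $v(f)$ depends linearly and equivariantly on $f$. So $K_4$
is an invariant of degree $4$. The vector $v(\psi)$ has $w = h$ and $x = y = z = 0$, whence
$K_4(\psi) = h^3 = b^3$. By (\ref{table}) and \ref{test}, we have $K_4^2 = H_8 = J_8$. The relation in Theorem
\ref{thm-even} becomes $J_{24}^2 = K_4^2J_{40}$. By unique factorization, $K_{20} = J_{24}/K_4$ is a polynomial. It is
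an invariant, and its square is $J_{40}$. Put $K_{16} = F = J_8^2 + J_{16}$. Then $K_{16}^2 = \Delta$, since
$\Delta = 4J_{32} - F^2$ over $\ZZ$.

The subring $R' = k[K_4, K_{16}, K_{20}, J_{32}, J_{48}]$ of $R(k)$ contains all the $J_n$, hence it contains
$R(k)_{even}$. It therefore has dimension $5$ and is a polynomial ring. If $I$ is an odd invariant, then $I^2$ and
$K_4I$ are even. So $I$ is integral over $R'$ and lies in its field of fractions. Hence $I \in R'$.
\hfill $\Box$

\subsection{Corollary}
(1) \ Two smooth cubic surfaces over an algebraically closed field of any characteristic are isomorphic if and only if
they give the same point
\[
 [J_8 : J_{16} : J_{24} : J_{32} : J_{40} : J_{48}] \in \PP(1,2,3,4,5,6).
\]
(2) \ Let $\mathfrak{o}$ be a discrete valuation ring of any residue characteristic, and let $f$ define a smooth cubic
surface over its field of fractions. The surface acquires a smooth cubic model after a finite extension if and only if
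\[
 J_{8j}(f)^4/\Delta(f)^j \in \mathfrak{o} \qquad (j = 1, \ldots, 6).
\]
(3) \ The cubic surfaces over $\QQ$ with potentially good reduction at every prime are Zariski dense in $\cM_{\QQ}$.
\\ \\
{\bf Proof.}
(1) \ By Theorem \ref{thm-even}, the $J_n$ embed $\cM$ in $\PP(1,2,3,4,5,6)_{\ZZ}$. The geometric points of
$\cM^{\circ} = \cN/W$ are the $W$-orbits on $\cN$, that is, the isomorphism classes of smooth cubic surfaces.
\\
(2) \ The condition is necessary, because $\Delta$ is a unit on a smooth model. Conversely, the ring (\ref{quotient})
is spanned by the monomials of degree $0$ in the $J_n$ and $\Delta^{-1}$. The fourth power of such a monomial is a
product of the functions $J_{8j}^4/\Delta^j$. Hence $\Gamma(\cN, \cO_{\cN})$ is integral over the ring that these
six functions generate. Choose a marking over a finite extension field. The resulting point of $\cN$ is integral over
$\mathfrak{o}$, and the universal family gives the required model.
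\\
(3) \ Choose integers $J_8, J_{16}, J_{24}, J_{40}$ with $4 \mid J_8$, $J_{16}$ odd and $J_{24}$ even, and put
\[
 J_{32} = \frac{(J_8^2 - 3J_{16})^2 - 1}{4}, \qquad J_{48} = \frac{J_{24}^2 - J_8J_{40}}{4}.
\]
These are integers, and $\Delta = -1$. The four chosen values are coordinates on the hypersurface $\Delta = -1$ in
$\mathrm{Spec}\, R(\QQ)_{even}$, which maps onto $\cM^{\circ}_{\QQ}$. So the points obtained are dense in
$\cM_{\QQ}$, and they stay dense when we discard the surfaces with a nontrivial automorphism. By Galois descent, each
remaining point comes from a cubic surface over $\QQ$. It has potentially good reduction everywhere by (2).
\hfill $\Box$

\end{document}
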